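# Two-sided estimates and sharp rates for the extinction time of super-Brownian motions with catalysts

Claude

*Autonomous unpublished manuscript*

*AMS Subject Classification:* Primary 60J68; Secondary 60K37, 35K58

**Abstract.** Let $T$ be the extinction time of a super-Brownian motion on $\mathbb R$ whose branching rate is a measure, the catalyst. Dawson, Fleischmann and Mueller proved that $T<\infty$ for a stable catalyst of index $\gamma$ and a compactly supported initial measure. We determine the whole law of $T$, up to a universal factor in time and in mass, for every tempered catalyst and every finite initial measure. The estimate involves only the stationary equation and can be written explicitly in terms of the catalyst. For the stable catalyst we deduce the exact annealed tail of $T$, the optimal logarithmic moment condition replacing compact support, and the almost sure upper and lower envelopes of the quenched tail. The lower envelope changes its form at $\gamma=1/2$.

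**Contents.** 1 Introduction. 2 Arbitrary and stable catalysts – main results. 3 The stationary equation. 4 Proof of the main result. 5 Some applications of the two-sided estimate. 6 The stable model.

## 1 Introduction

In a catalytic branching model, a diffusing reactant can branch only where it meets a second substance, the catalyst. Critical branching tends to kill a finite reactant mass, and places with little catalyst offer shelter. This paper determines *how long* the reactant lives. We start with the model that motivates the question.

### 1.1 Model 1: stable catalyst $\Gamma$ on $\mathbb R$

Let $\Gamma=\sum_i\alpha_i\delta_{b_i}$ be the stable random measure of index $0<\gamma<1$. The super-Brownian motion (SBM) with catalyst $\Gamma$ goes back to Dawson and Fleischmann [2]. Dawson, Li and Mueller [5] established its compact support property. Dawson, Fleischmann and Mueller [4] then proved that its extinction time $T$ is finite if the initial measure has compact support. Their theorem gives no rate.

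We show (Theorem 5) that the annealed tail of $T$ is asymptotic to a multiple of $t^{-(1+\gamma)/2\gamma}$, for every finite initial measure. We also find how far the quenched tail fluctuates around this power, and how widely the initial mass may be spread in a fixed sample of $\Gamma$.

### 1.2 Model 2: an arbitrary catalyst $\psi$ on $\mathbb R$

For a deterministic catalyst $\psi$, the law of $T$ is determined by the solution $V$, with infinite initial value, of
$$\partial_tu=\tfrac12u''-\psi u^2. \tag{1}$$
For positive Hölder continuous rates, extinction was studied by Engländer and Pinsky [6] and by Ren and Wang [8]. For rates vanishing at one point, Shishkov and Véron [9] gave a Dini condition under which a point singularity disappears at once, and a flatness condition under which it persists.

Our *main result* (Theorem 2) bounds $V$ from both sides, with universal constants and without any regularity of $\psi$.

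Here is the *heuristic idea*. A Brownian path stays in an interval of length $r$ for a time $\tau$ with probability about $e^{-c\tau/r^2}$. Keeping only a fraction $e^{-g}$ of the mass has the same effect as multiplying the catalyst by $e^g$. So a family that approaches a point $b$, paying $dg$ at distance $r$ from it, gains a time of order $r^2dg$. We prove that no way of surviving is essentially better than this one.

Three tools have antecedents. Stages of summable duration are used in [4], local subsolutions in [9], and transformations by a positive stationary solution in [6].

### 1.3 Outline

Section 2 states the results. Section 3 treats the stationary equation, and Section 4 proves the two-sided estimate. Section 5 derives simpler bounds from it, which are applied to $\Gamma$ in Section 6.

## 2 Arbitrary and stable catalysts – main results

### 2.1 Preliminaries: the catalytic SBM

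A *catalyst* is a measure $\psi$ on $\mathbb R$ with $\int(1+|x|)^{-p}\psi(dx)<\infty$ for some $p$. We write $\|\mu\|$ for total mass and $\mathrm p_t$ for the Brownian kernel. The letters $c,C$ denote positive constants which may vary.

We use the following existence result ([3]; see also [4, Section 2]). There is a continuous Markov process $(X,P_\mu)$ in the finite measures such that $P_\mu e^{-\langle X_t,\varphi\rangle}=e^{-\langle\mu,u(t,\cdot)\rangle}$ for bounded measurable $\varphi\ge0$. Here $u\ge0$ is the unique solution of
$$u(t,x)=\int \mathrm p_t(x-y)\varphi(y)\,dy-\int_0^t\!ds\int\psi(dy)\,\mathrm p_{t-s}(x-y)\,u^2(s,y). \tag{2}$$

Let $u_\theta$ correspond to $\varphi\equiv\theta$. It is a continuous distributional solution of (1), bounded by $\theta$. By the semigroup property it is non-increasing in $t$. With $V:=\lim_{\theta\uparrow\infty}u_\theta$ and $T:=\inf\{t:X_t=0\}$,
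$$P_\mu(T\le t)=\exp\big[-\langle\mu,V(t,\cdot)\rangle\big]. \tag{3}$$

### 2.2 Transfer maps and amplifiers

For a locally finite measure $\nu$, consider the stationary equation
$$w''=2\nu w^2. \tag{4}$$
For $b\in\mathbb R$ and $0\le M<\infty$, let $x\mapsto\Phi^\nu_{x,b}(M)$ be the bounded, continuous, non-negative function which equals $M$ at $b$ and solves (4) off $b$. Put
$$h^\nu(x,b):=\Phi^\nu_{x,b}(\infty):=\lim_{M\uparrow\infty}\Phi^\nu_{x,b}(M).$$
The superscript is omitted when $\nu=\psi$.

**Definition 1 (amplifier).** An *amplifier* $(a,b,g)$ consists of points $a\ne b$ and a bounded function $g\ge0$. The function $g$ vanishes off the closed interval between $a$ and $b$, and is non-decreasing in the direction from $a$ to $b$. The *duration* of the amplifier is $\int|b-y|\,g(y)\,dy$. Its *value at $x$* is
$$\Phi_{x,a}\big(h^{e^g\psi}(a,b)\big).$$
Let $\mathcal V(t,x)$ be the supremum of the values at $x$ of all amplifiers of duration at least $t$. ◇

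### 2.3 Main result: the law of the extinction time

**Theorem 2 (two-sided estimate).** *There is a universal constant $K$ such that, for every catalyst $\psi$, every $t>0$ and every $x\in\mathbb R$,*
$$K^{-1}\,\mathcal V(Kt,x)\le V(t,x)\le K\,\mathcal V(t/K,x).$$
*Infinite values are allowed. Hence, for every finite measure $\mu$,*
$$e^{-K\langle\mu,\mathcal V(t/K,\cdot)\rangle}\le P_\mu(T\le t)\le e^{-\langle\mu,\mathcal V(Kt,\cdot)\rangle/K}.$$

Even the ordinary differential equation (4) can be eliminated. Given $\nu$ and $b$, put for $s<s'<b$
$$m(s,s'):=\inf_{y>s'}\frac1{y-s'}\int_{(s,b)}(y-z)_+\,(z-s)^2\,\nu(dz).$$
Note that
$$\int_{(s,s']}(z-s)^2\nu(dz)\le m(s,s')\le\int_{(s,b)}(z-s)^2\nu(dz). \tag{5}$$
For $a<b$ and $0<M<\infty$ define
$$S^\nu_M(a,b):=\sup\Big(\frac{b-a_n}M\Big)^{2^{-n}}\prod_{k=1}^nm(a_{k-1},a_k)^{2^{-k}},\qquad S^\nu_\infty(a,b):=\sup\prod_{k=1}^\infty m(a_{k-1},a_k)^{2^{-k}}.$$
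The suprema run over all finite ($n\ge0$), respectively infinite, sequences $a=a_0<a_1<\dots<b$.

**Proposition 3 (explicit form).** *For $x<b$ and $0<M\le\infty$,*
$$\frac1{32}\,\sup_{a<x}\frac{x-a}{S^\nu_M(a,b)}\le\Phi^\nu_{x,b}(M)\le\sup_{a<x}\frac{x-a}{S^\nu_M(a,b)}.$$
*The case $x>b$ follows by reflection.*

**Remark 4 (use of the estimate).** By Lemma 7(a) below, inserting these expressions into Definition 1 changes $\mathcal V$ by a factor of at most $32^2$. The left end of the support of $T$, and each moment of $T$, are thus determined by $\psi$ and $\mu$ up to constant factors. In particular, $T<\infty$ almost surely if and only if $\langle\mu,\mathcal V(t,\cdot)\rangle\to0$ as $t\uparrow\infty$. ◇

### 2.4 Sharp rates for the stable catalyst

Let $(\Gamma,\mathbb P)$ satisfy $\mathbb E\,e^{-\langle\Gamma,\varphi\rangle}=\exp[-c\int\varphi^\gamma dx]$. Almost surely $\Gamma$ is a catalyst [4]. Put
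$$\kappa:=\frac{1+\gamma}{2\gamma},\qquad\beta:=\frac{1-\gamma}\gamma,\qquad\varrho:=\min\{4\gamma,\,1+2\gamma\}.$$

**Theorem 5 (extinction time of $X^\Gamma$).** *There are non-random $k_1,k_2,k_3\in(0,\infty)$ with the following properties.*

**(a) (annealed tail)** *For every finite measure $\mu$,*
$$\mathbb E\,P^\Gamma_\mu(T>t)=k_1\|\mu\|\,t^{-\kappa}+O(t^{-2\kappa})\quad\text{as }t\uparrow\infty.$$

**(b) (initial measures)** *Almost surely, for all $t>0$,*
$$\limsup_{|x|\to\infty}\frac{V(t,x)}{(\log|x|)^\beta}=k_2\,t^{-\kappa}.$$
*Almost surely, $P^\Gamma_\mu(T<\infty)=1$ simultaneously for all $\mu$ with $\int\log^\beta(2+|x|)\,\mu(dx)<\infty$. This weight is optimal: almost surely, for every $f\ge1$ with $f(x)=o(\log^\beta|x|)$ there is a $\mu$ with $\langle\mu,f\rangle<\infty$ and $P_\mu^\Gamma(T=\infty)=1$.*

**(c) (quenched tail)** *Almost surely, for all finite $\mu\neq0$ of compact support,*
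$$\limsup_{t\uparrow\infty}\frac{t^\kappa P^\Gamma_\mu(T>t)}{(\log\log t)^\beta}=k_3\|\mu\|,\qquad\liminf_{t\uparrow\infty}\frac{\log\big[t^\kappa P^\Gamma_\mu(T>t)\big]}{\log\log t}=-\frac1\varrho.$$

Part (a) already contains the main theorem of [4], without its support assumption. We do not evaluate the constants $k_i$.

## 3 The stationary equation

### 3.1 Comparison

A continuous function $f\ge0$ is a *subsolution* if $\partial_tf\le\frac12f''-\psi f^2$ in the sense of distributions. *Supersolutions* satisfy the reverse inequality. Sums of supersolutions are supersolutions, and so are their multiples by factors $\ge1$. Multiples of subsolutions by factors $\le1$ are subsolutions, and so are non-negative differences of solutions.

**Lemma 6 (comparison).**

(a) *On a compact space-time rectangle, a subsolution lies below a supersolution if it does so on the parabolic boundary.*

(b) *On $(-\infty,b]$, let $w$ be a bounded stationary subsolution and $v$ a stationary supersolution. Then $w$ is convex and non-decreasing, and $w(b)\le v(b)$ implies $w\le v$.*

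**Proof.** In (a), the difference is a subsolution of the heat equation wherever it is positive, so the maximum principle applies. In (b), both $w$ and $(w-v)_+$ are bounded and convex on a left half-line, hence non-decreasing. ∎

This gives uniqueness of $\Phi^\nu_{\cdot,b}(M)$. For existence on the left of $b$, minimize $\frac14\int w'^2dx+\frac13\int|w|^3d\nu$ on $[b-n,b]$ with boundary values $0$ and $M$, and take the increasing limit in $n$. The initial value problem for (4) is a Volterra equation. Its solution is unique and continues until it blows up.

**Lemma 7 (transfer maps).**

(a) *$\Phi_{x,b}$ is non-decreasing, and $0<\Phi_{x,b}(M)\le M$ for $M>0$. Moreover, $\Phi_{x,b}(cM)\le c\,\Phi_{x,b}(M)$ for $c\ge1$.*

(b) *Every stationary supersolution $v$ on $\mathbb R$ satisfies $v(x)\ge\Phi_{x,y}(v(y))$. Also $\Phi_{x,y}\circ\Phi_{y,z}\le\Phi_{x,z}$, with equality if $y$ lies between $x$ and $z$.*

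(c) *$\Phi^{c\nu}_{x,b}(M)=c^{-1}\Phi^\nu_{x,b}(cM)$. The map $\Phi^\nu_{x,b}$ is non-increasing in $\nu$, and depends only on $\nu$ on the open half-line from $b$ that contains $x$.*

**Proof.** Positivity follows from uniqueness for the initial value problem. The rest follows from Lemma 6(b), since $\Phi_{\cdot,z}(M)$ is a supersolution on all of $\mathbb R$. ∎

Since $u_\theta$ is non-increasing in time, each $u_\theta(t,\cdot)$ is a stationary supersolution. Therefore
$$u_\theta(t,x)\ge\Phi_{x,y}(u_\theta(t,y)), \tag{6}$$
and the same holds for $V$. By Lemma 7(c), the *constant amplifier* $(x,b,g)$ with $g=G$ between $x$ and $b$ has value at least $e^{-G}h(x,b)$ at $x$. So
$$h(x,b)\le e^G\,\mathcal V\big(\tfrac12G(b-x)^2,x\big). \tag{7}$$

### 3.2 Proof of the explicit form

The upper bound in (5) is the integral in the classical Kiguradze–Kvinikadze condition for Emden–Fowler equations; see [7]. Proposition 3 iterates such integrals. In steps 1° and 2°, restrict $\nu$ to $(a,b)$, and write $S=S_M^\nu(a,b)$ and $m_k=m(a_{k-1},a_k)$.

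1° (*necessity*) Let $w$ be a finite, non-decreasing solution on $[a,b]$ with $w(b)\le M$ and $w(y)\ge p(y-a)$. We claim that $pS\le1$.

The function $\hat w(y):=\int(y-z)_+w^2(z)\,\nu(dz)$ is at most $w$ on $[a,b]$. Put $p_0=p$ and $p_k=p_{k-1}^2m_k$. By induction, $\hat w(y)\ge p_k(y-a_k)_+$ for all real $y$ and all $k\ge1$. Hence $p_n(b-a_n)\le M$, and the $p_n$ are bounded because $\int w^2d\nu<\infty$. Since $p_n^{2^{-n}}=p\prod_{k\le n}m_k^{2^{-k}}$, the claim follows.

2° (*sufficiency*) Let $w$ solve (4) with $w(a)=0$ and $w'(a+)=p>0$. Suppose that $w$ reaches $M$ at or before $b$. For $M=\infty$ this means blow-up. We claim that $32pS\ge1$.

Put $y_0=a$. Let $L_k$ be the right tangent of $w$ at $y_k$, and let $y_{k+1}$ be the first later point where $w=2L_k$. Define $R_0:=L_0$ and
$$R_{k+1}(y):=L_{k+1}(y)-L_k(y)=2\int_{(y_k,y_{k+1}]}(y-z)\,w^2(z)\,\nu(dz).$$
Write $R_k(y)=p_k(y-a_k)$. Then $y_k<a_{k+1}<y_{k+1}$.

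The lines $R_{k+1}$ and $L_k$ meet at $y_{k+1}$, and $R_{k+1}$ is the lower one at $a_{k+1}$. So $p_{k+1}\ge p$, and $L_{k+1}\le2R_{k+1}$ to the right of $y_{k+1}$. Thus $w\le4R_k$ on $[y_k,y_{k+1}]$. Inserting this into the display gives $p_{k+1}\le32p_k^2m_{k+1}$, whence
$$(32p_n)^{2^{-n}}\le32p\prod_{k\le n}m_k^{2^{-k}}.$$
If $M=\infty$, all $y_k$ exist, and we let $n\uparrow\infty$. If $M<\infty$, there is a last $n$ with $w(y_n)\le M$, because $w(y_{k+1})\ge2w(y_k)$. For this $n$ we have $M\le4p_n(b-a_n)$. The claim follows in both cases.

3° (*conclusion*) If $32pS<1$, extend the solution of 2° by zero to the left. Lemma 6(b) gives $\Phi^\nu_{x,b}(M)\ge p(x-a)$, which is the lower bound.

For the upper bound, let $w=\Phi^\nu_{\cdot,b}(M')$ with finite $M'\le M$. If $w'(x+)>0$, apply 1° to the tangent at $x$. Otherwise $w\ge w(x)$ on $(-\infty,b]$. Then apply 1° with $p=w(x)/(b-a)$ and let $a\downarrow-\infty$. ∎

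Step 1° with $p=w(a)/(b-a)$ also yields
$$h^\nu(a,b)\le(b-a)/S^\nu_\infty(a,b). \tag{8}$$

## 4 Proof of the main result

In this section $u=u_\theta$ with $\theta>0$, and all constants are universal.

### 4.1 A waiting estimate

**Lemma 8 (an interval with little catalyst).** *Let $J$ be an open interval of length $r$. Suppose that $u(t,\cdot)\ge N$ on $J$ and $2Nr\,\psi(J)\le1$. Then there is a $z\in J$ with $u(t+\tau,z)\ge Ne^{-6\tau/r^2}$ for all $\tau\ge0$.*

**Proof.** Let $\phi\ge0$, with $\max\phi=1$, minimize
$$\Big(\tfrac12\int\phi'^2dx+N\int\phi^2d\psi\Big)\Big/\int\phi^2dx$$
in $H^1_0(J)$. Testing with a sine shows that the minimum $\Lambda$ is at most $(\pi^2/2+1)/r^2\le6/r^2$. The function $Ne^{-\Lambda\tau}\phi$ is a subsolution, so Lemma 6(a) applies. ∎

Taking $t=0$ and $N$ small, and using (6), we see that $u>0$ everywhere. The next lemma gives a similar rate of loss with no condition on the catalyst.

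**Lemma 9 (waiting).** *There is a constant $c_0$ such that, for $t,\tau\ge0$ and $x\ne y$,*
$$u(t+\tau,x)\ge\exp\Big[-c_0\Big(1+\frac\tau{(y-x)^2}\Big)\Big]\,\Phi_{x,y}(u(t,y)).$$

**Proof.** By symmetry, let $x<y$. On $(-\infty,y]$ put
$$w:=\Phi_{\cdot,y}(u(t,y))\le u(t,\cdot),\qquad v:=u(t+\tau,\cdot),\qquad H:=1\wedge\frac vw.$$
The function $H$ is continuous and positive. It is non-increasing by Lemma 6(b).

Fix $z$ and $z'=z+3r\le y$. Let $L$ be the right tangent of $w$ at $z$, and put $B:=w(z')/L(z')\ge1$.

1° (*a bound useful for small $B$*) On $J=(z+r,z+2r)$ we have $w\ge L\ge L(z')/3$. By (4),
$$w(z')\ge2r\,\psi(J)\,L(z')^2/9.$$
So Lemma 8 applies with $N=L(z')^2/(9w(z'))=w(z')/(9B^2)$. By monotonicity of $H$ and $w$,
$$H(z)\ge e^{-6\tau/r^2}/(9B^2).$$

2° (*a bound useful for large $B$*) Let $H(z)<\varepsilon\le1$. Define $\tilde w=\varepsilon w$ on $(-\infty,z]$ and $\tilde w=\varepsilon L+\varepsilon^2(w-L)$ on $[z,z']$. This is a stationary subsolution, since $\tilde w''=2\psi(\varepsilon w)^2\ge2\psi\tilde w^2$ on $(z,z')$.

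As $\tilde w(z)>v(z)$, Lemma 6(b) forces $\tilde w(z')>v(z')$. Letting $\varepsilon\downarrow H(z)$, we get
$$H(z')\le H(z)\big(H(z)+1/B\big).$$
This inequality is trivial if $H(z)=1$.

3° (*iteration*) Eliminating $B$ gives
$$H(z')\le4H(z)^{3/2}e^{3\tau/r^2}.$$
Put $z_k=y-(9/10)^k(y-x)$, $r_k=(z_{k+1}-z_k)/3$ and $A_k=-\log H(z_k)$. Then
$$A_k\le\tfrac23\big(A_{k+1}+\log4+3\tau/r_k^2\big).$$
The $A_k$ are bounded and $\frac23(\frac{10}9)^2<1$. Iteration therefore gives $A_0\le c_0(1+\tau/(y-x)^2)$. ∎

### 4.2 The lower bound

Fix an amplifier, say with $R:=b-a>0$, and put $w:=\Phi^{e^g\psi}_{\cdot,b}(M)$ with $M<\infty$. Let $c_1:=c_0+\log2$ and $g_{-1}:=-2c_1$. For $j\ge0$ set
$$z_j:=b-2^{-j}R,\qquad g_j:=g(z_j),\qquad\tau_j:=c_0^{-1}4^{-j-2}R^2\,(g_j-g_{j-1}-c_1)_+.$$
For $j\ge-1$ put $s_j:=\sum_{i>j}\tau_i$. As $g$ is bounded, $s_n=0$ for some $n$. Take $\theta\ge e^{g_n}M$. We prove by downward induction, for $n\ge j\ge-1$, that
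$$u(s_j,y)\ge e^{g_j}w(y)\quad\text{for some }y\in[z_{j+2},b]. \tag{9}$$

This is clear for $j=n$, and the step from $j$ to $j-1$ is clear if $\tau_j=0$. Otherwise consider
$$w_j(z):=e^{g_j}\,w(z)\,\frac{(z-z_j)_+}{b-z_j},\qquad z\le b.$$
Because $w'\ge0$, and $g\ge g_j$ on $(z_j,b)$, this is a stationary subsolution for $\psi$. By (9) and Lemma 6(b),
$$\Phi_{z_{j+1},y}(u(s_j,y))\ge w_j(z_{j+1})=\tfrac12e^{g_j}w(z_{j+1}).$$
Since $y-z_{j+1}\ge2^{-j-2}R$, Lemma 9 gives $u(s_{j-1},z_{j+1})\ge e^{g_{j-1}}w(z_{j+1})$. This completes the induction.

The function $e^{-2c_1}w$ is a subsolution for $\psi$ on $(-\infty,b]$. So (9) for $j=-1$ implies $u(s_{-1},a)\ge e^{-2c_1}w(a)$. Use (6) and Lemma 7(a), and let $M\uparrow\infty$:
$$V(s_{-1},x)\ge e^{-2c_1}\,\Phi_{x,a}\big(h^{e^g\psi}(a,b)\big).$$
Finally, summation by parts and the monotonicity of $g$ give
$$s_{-1}\ge\frac{3R^2}{64c_0}\sum_{j\ge0}4^{-j}g_j\ge\frac1{32c_0}\int_a^b(b-y)\,g(y)\,dy.$$
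Hence $V(t,x)\ge e^{-2c_1}\mathcal V(32c_0t,x)$. ∎

### 4.3 Two estimates for going back in time

**Lemma 10 (nonlinear maximum principle).** *Let $f$ be a subsolution on $[t_0,t]\times[d_-,d_+]$, where $d_+-d_-\le L$. Then, for $x\in[d_-,d_+]$,*
$$f(t,x)\le4\sup_{(s,y)}\Phi_{x,y}\big(e^{-(t-s)/2L^2}f(s,y)\big),$$
*where $(s,y)$ runs over the parabolic boundary.*

**Proof.** Let $\lambda$ exceed the supremum. Continue $\Phi_{\cdot,x}(\lambda)$ from $(-\infty,x]$ to the right as a solution, and truncate it at the height $\lambda\vee\max f$. This gives a non-decreasing stationary supersolution $w_+$ on $\mathbb R$ with $w_+(x)=\lambda$.

For $y\ge x$ before the truncation point, $\Phi_{x,y}(w_+(y))=\lambda$. Hence $f(s,y)\le e^{(t-s)/2L^2}w_+(y)$ at all boundary points with $y\ge x$.

The function $H_+(s,y):=2e^{(t-s)/2L^2}\cos((y-d_-)/L)$ solves the heat equation. On the rectangle, $H_+'\le0$ and $H_+\ge e^{(t-s)/2L^2}\ge1$. Thus $F=H_+w_+$ satisfies
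$$\partial_sF-\tfrac12F''+\psi F^2=-H_+'w_+'+H_+\big(H_+\psi w_+^2-\tfrac12w_+''\big)\ge0.$$
Add to $F$ the analogous supersolution for $y\le x$. The sum dominates $f$ on the parabolic boundary, and is at most $4\lambda$ at $(t,x)$. ∎

Let $D$ be a bounded open interval, and let $0\le\varphi\le\theta$ be continuous with compact support in $D$. Write $U^D\varphi$ for the solution of (1) with initial value $\varphi$ and zero boundary values, extended by zero.

It is obtained by Picard iteration in (2), with the killed kernel and the nonlinearity $(u_+\wedge\theta)^2$. The maximum principle shows that the truncation is inactive. By Lemma 6, $U^D\varphi$ increases with $D$ and is subadditive in $\varphi$.

**Lemma 11 (moving one end of the domain).** *Let $D=(d_-,d_+)$ have length at most $L$, and let $D'=(d,d_+)\subseteq D$. Suppose that $z\ge d+L/10$ and that $\varphi$ has compact support in $(z,d_+)$. Put $f=U^D\varphi$ and $\tilde f=U^{D'}\varphi$. Then*
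$$f(t,x)\le\tilde f(t,x)+804\,\Phi_{x,z}\Big(\max_{s\le t}e^{-(t-s)/2L^2}\tilde f(s,z)\Big).$$

**Proof.** Write $E(s)=e^{(t-s)/2L^2}$. Let $\tilde A$ be the displayed maximum, and $A$ the corresponding maximum for $f$.

On $[d_-,z]$, compare $f$ with the heat solution $AE(s)\cos((z-y)/L)$. This gives $f(s,d)\le AE(s)\cos\frac1{10}$. On $[d,d_+]$, compare $f-\tilde f$ with $AE(s)\cos\frac1{10}\cos((y-d)/L)$. At $y=z$ we obtain $A\le\tilde A+A\cos\frac1{10}$, so $A\le201\tilde A$.

Now apply Lemma 10 to $f$ on $[d_-,z]$ and to $f-\tilde f$ on $[z,d_+]$. In both cases the bound is at most $4\Phi_{x,z}(A)\le804\,\Phi_{x,z}(\tilde A)$. ∎

### 4.4 The upper bound

Fix $t$, $x$ and $\theta$. Put
$$K_0:=15\cdot1608^2,\qquad r^2:=\frac t{134\log(2K_0)},\qquad r_j:=2^{-j}r,\qquad L_j:=5r_j.$$
For a closed interval $Q$, let $\hat Q$ be the concentric open interval five times as long.

1° (*start*) Let $Q_0=[x-r/2,x+r/2]$. Choose a continuous $0\le\varphi_0\le\theta$ which vanishes off $Q_0$ and equals $\theta$ on $[x-r/4,x+r/4]$. Comparison on the latter interval gives
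$$u(t,x)\le\lambda_0+h(x,x-r/4)+h(x,x+r/4),\qquad\lambda_0:=U^{\hat Q_0}\varphi_0(t,x).$$
By (7), each $h$-term is at most $e\,\mathcal V(r^2/32,x)$. It remains to bound $\lambda_0$, and we may assume $\lambda_0>0$.

2° (*one stage*) Stage $j$ starts with a closed interval $Q_j$ of length $r_j$, a continuous $\varphi_j\le\theta$ vanishing off $Q_j$, a current time and a current position $y$. The current value $\lambda_j>0$ is $U^{\hat Q_j}\varphi_j$ evaluated there. We make four moves, each of which updates these data.

(i) Write $\varphi_j$ as a sum of three continuous non-negative functions, supported in the left, middle and right halves of $Q_j$. By subadditivity, one of them retains a third of the value. Call it $\varphi_{j+1}$, and call its interval $Q_{j+1}$.

(ii) Move the left end of the domain to that of $\hat Q_{j+1}$. Apply Lemma 11 with $L=L_j$ and $z=z_j^-:=\min Q_{j+1}-r_{j+1}$. There are two cases.

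- The value at the current point drops by at most a factor $2$. Then stay there and put $\ell_j^-=0$.
- Otherwise, move to $z_j^-$ and go back by a time $2L_j^2\ell_j^-$, where $\ell_j^-\ge0$ is chosen so that
$$\text{old value}\le1608\,\Phi_{y,z_j^-}\big(e^{-\ell_j^-}\cdot\text{new value}\big).$$

(iii) Treat the right end in the same way, obtaining $\ell_j^+\ge0$.

(iv) If the current time is less than $2L_j^2\log(2K_0)$, stop. Otherwise go back by exactly this time. The lateral boundary values vanish, so Lemma 10 provides a new position $y'$ with
$$\text{old value}\le5\,\Phi_{y,y'}\big(\lambda_{j+1}/2K_0\big).$$

By Lemma 7(a), the constants can be pulled out to the left. A completed stage therefore gives
$$\lambda_j\le K_0\,\Psi_j\big(\lambda_{j+1}/2K_0\big), \tag{10}$$
where $\Psi_j$ is composed of the transfer maps along the visited positions and the factors $e^{-\ell_j^\pm}$. When (10) is iterated, each inner factor $1/2K_0$ cancels the constant of the next stage.

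3° (*counting the time*) Since $\Psi_j(M)\le M$, (10) gives $\lambda_{j+1}\ge2\lambda_j$. All values are at most $\theta$, so the procedure stops. Consequently
$$t\le\sum_j50r_j^2\big(\ell_j^-+\ell_j^++\log(2K_0)\big).$$
By the choice of $r$, the logarithmic terms contribute at most $t/2$. By symmetry, we may assume that $\sum_jr_j^2\ell_j^-\ge t/200$.

Let $j_1<\dots<j_k$ be the stages with $\ell_j^->0$. Put $a_i:=z^-_{j_i}$, $\ell_i:=\ell^-_{j_i}$ and $b=a_{k+1}:=\min Q_{j_k+1}$. Then $a_1<\dots<a_k<b$ and $b-a_i\ge r_{j_i}/2$. With $g:=\sum_i\ell_i\mathbf 1_{[a_i,b]}$, the amplifier $(a_1,b,g)$ has duration
$$\tfrac12\sum_i\ell_i(b-a_i)^2\ge t/1600.$$

4° (*the value of this amplifier*) After move (ii) of stage $j_k$, the current value is at most $\Phi_{a_k,b}(\theta)$. This follows by comparison, since the initial function vanishes to the left of $b$.

Iterate (10) up to this move. Drop the factors $e^{-\ell_j^+}$, and remove all intermediate positions other than the $a_i$ by Lemma 7(b). We obtain
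$$\lambda_0\le K_0\,\Phi_{x,a_1}(M_1),\qquad M_{k+1}:=\theta,\quad M_i:=e^{-\ell_i}\Phi_{a_i,a_{i+1}}(M_{i+1}).$$
Let $G_i=\ell_1+\dots+\ell_i$ and $G_0=0$. On $(-\infty,a_{i+1})$ we have $g\le G_i$, so Lemma 7(c) yields
$$e^{-G_{i-1}}M_i=\Phi^{e^{G_i}\psi}_{a_i,a_{i+1}}\big(e^{-G_i}M_{i+1}\big)\le\Phi^{e^g\psi}_{a_i,a_{i+1}}\big(e^{-G_i}M_{i+1}\big).$$
Composing these inequalities gives $M_1\le h^{e^g\psi}(a_1,b)$. Hence $\lambda_0\le K_0\mathcal V(t/1600,x)$.

The bounds do not depend on $\theta$. Letting $\theta\uparrow\infty$ completes the proof of the estimate for $V$. The function $\mathcal V(t,\cdot)$ is lower semicontinuous, hence measurable, and (3) gives the estimate for $T$. ∎

## 5 Some applications of the two-sided estimate

### 5.1 Simple lower and upper bounds

Combining Theorem 2, (7), Proposition 3 and (5), we get for every catalyst
$$V(t,x)\ge c\max_\pm h(x,x\pm\sqrt t)\ge\frac{c}{\sqrt t\;\psi((x-\sqrt t,x+\sqrt t))}. \tag{11}$$
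We also record the scaling of (2):
$$\tilde\psi(A)=k\,\psi(rA)\ \text{ for all }A\quad\Longrightarrow\quad V^{\tilde\psi}(t,x)=\frac rk\,V^\psi(r^2t,rx). \tag{12}$$

**Lemma 12 (barrier).** *For each $q>0$ there are constants $t_q,C_q$ with the following property. Let $Z\ge1$, and suppose that $\psi(I)\ge|I|^q/Z$ for all open intervals $I\subset[-1,1]$. Let $\phi$ be a stationary supersolution on $\mathbb R$ with $\int_{-1}^1\log^+(1/\phi)\,dy\le4$. Then*
$$V(t_q,0)\le C_qZ\,\phi(0).$$

**Proof.** Consider an amplifier of duration at least $\tau:=q+10$. First let $a,b\in[-1,1]$, say $a<b$. The function
$$G(y):=(q+1)\log^+\frac1{b-y}+\log^+\frac1{\phi(y)}$$
satisfies $\int_a^b(b-y)G(y)\,dy<\tau$. So $g(y)\ge G(y)$ for some $y\in(a,b)$.

The sequence $a_k=b-2^{-k}(b-y)$ and (5) give
$$S_\infty^{e^g\psi}(y,b)\ge c\,e^{g(y)}(b-y)^{q+2}/Z.$$
By (8), $h^{e^g\psi}(y,b)\le CZ\phi(y)$, where $C\ge1$ depends only on $q$. By Lemma 7, the value of the amplifier at $0$ is at most
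$$\Phi_{0,y}(CZ\phi(y))\le CZ\phi(0).$$

If $a$ or $b$ lies outside $[-1,1]$, the value is at most $h(0,a)\wedge h(0,b)\le\max_\pm h(0,\pm1)$. Each $h(0,\pm1)$ is at most $e^{2\tau}$ times the value of the constant amplifier of height $2\tau$ from $0$ to $\pm1$. That amplifier is covered by the first case. Now apply Theorem 2. ∎

**Corollary 13 (doubling catalysts).** *Let $\psi\ne0$ satisfy $\psi([x-2r,x+2r])\le D\,\psi([x-r,x+r])$ for all $x$ and $r>0$. Then, with constants depending only on $D$,*
$$V(t,x)\asymp\frac1{\sqrt t\;\psi([x-\sqrt t,x+\sqrt t])}.$$

**Proof.** Doubling implies $\psi(I)\ge c(|I|/|J|)^q\psi(J)$ for intervals $I\subset J$, with $c,q$ depending on $D$. Use (11), (12) and Lemma 12 with $\phi=1$. ∎

For the catalyst $(|x|^s\wedge1)\,dx$, $s>0$, also studied in [4], this reads $V(t,x)\asymp t^{-1}\big[1\wedge(|x|+\sqrt t)\big]^{-s}$.

### 5.2 Dependence on the starting point

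**Lemma 14 (ratio limit).** *If $V(t,0)\to0$ as $t\uparrow\infty$, then $V(t,x)/V(t,0)\to1$ locally uniformly in $x$.*

**Proof.** Let $-n\le x<y\le n$, $R>2n$ and $w=\Phi_{\cdot,y}(M)$. By convexity, $w'(y-R)\le M/R$. So $w'\le M/R+2M^2\psi([-n-R,n])$ on $(x,y)$. It follows that $\Phi_{x,y}(M)/M\to1$ as $M\downarrow0$, uniformly for $|x|,|y|\le n$. Apply (6) in both directions. ∎

## 6 The stable model

The pairs $(b_i,\alpha_i)$ form a Poisson process with intensity $c\,db\,\alpha^{-1-\gamma}d\alpha$. The law of $\Gamma$ is invariant under shifts and under the scalings $\Gamma_r(A):=r^{-1/\gamma}\Gamma(rA)$. Both actions are ergodic, because each is the shift of a stationary marked Poisson process. For the scalings, use the coordinate $\log|b|$ and the mark $(\operatorname{sign}b,\alpha|b|^{-1/\gamma})$.

By (12), $t^\kappa V(t,x)$ has the law of $Y:=V(1,0)$. We first study the two tails of $Y$.

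### 6.1 Large values of $Y$

Put $q=1+1/\gamma$ and $Z(\Gamma):=1\vee\sup_I|I|^q/\Gamma(I)$, the supremum being over open intervals $I\subset[-2,2]$. The exponential Markov inequality gives
$$\mathbb P\big(\Gamma(I)\le|I|^{1/\gamma}/\lambda\big)\le e^{-c\lambda^{1/\beta}}.$$
Every such $I$ contains a dyadic interval of length $2^{-n}\ge|I|/4$ with $n\geq0$. Hence, for $\lambda\ge1$,
$$\mathbb P(Z>4^q\lambda)\le\sum_{n\ge0}2^{n+2}e^{-c(2^n\lambda)^{1/\beta}}\le Ce^{-c\lambda^{1/\beta}}. \tag{13}$$
Lemma 12 and (11) give
$$\sup_{|x|\le1}V(t_q,x)\le CZ,\qquad Y\ge c/\Gamma((-1,1)). \tag{14}$$
In particular, $Y$ has all positive moments.

Splitting $(-1,1)$ into $N$ equal parts, each required to have mass at most $N^{-1/\gamma}$, we also get
$$\mathbb P\big(\Gamma((-1,1))\le N^{-\beta}\big)\ge e^{-CN}. \tag{15}$$

### 6.2 Small values of $Y$

**Lemma 15 (lower tail).** *For every $\varrho'<\varrho$ there is a $C$ such that $\mathbb P(Y<\varepsilon)\le C\varepsilon^{\varrho'}$ for $0<\varepsilon<1$.*

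**Proof.** By (11), it suffices to estimate the event $F:=\{\max_\pm h(0,\pm1)<\varepsilon\}$ for $\varepsilon\le1/8$. Define
$$\Xi_+:=\sum_{i\ne j:\ b_i,b_j\in(0,1)}\alpha_i\alpha_j,\qquad D_+:=\max\{\delta\in(0,1]:8\varepsilon\delta\,\Gamma((0,\delta))\le1\}.$$
Let $(\Xi_-,D_-)$ be the reflected quantities. The two pairs are independent.

1° (*a stationary solution*) Let $z$ be the site of the largest atom in $(0,1)$. Put $\Sigma=\Gamma((0,1))$ and $R=\Sigma-\Gamma(\{z\})$. Then $R^2\le\Sigma R\le\Xi_+$.

Put $\delta=D_-$ and $p=\varepsilon/\delta$. Let $w$ solve (4) for $\Gamma$ with $w(-\delta)=0$ and initial slope $p$. Convexity gives $w(y)\le(y+\delta)w'(y-)$.

Suppose that $w$ enters an interval $I$ with slope at most $P$, that $y+\delta\le\Lambda$ on $I$, and that $8P\Lambda^2\Gamma(I)\le1$. Then the slope stays at most $2P$ on $I$, since this bound is preserved by Picard iteration.

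Now assume $p\sqrt{\Xi_+}\le2^{-8}$, and apply this observation successively.

- On $(-\delta,0]$, with $\Lambda=\delta$, the slope is at most $2p$.
- On $(0,z)$, with $\Lambda=2$, it is at most $4p$.
- Just after $z$ it is at most $P:=4p+128p^2\Sigma$.
- Since $32PR\le1$, it stays bounded on $(z,1)$.

So $w$ is finite on $[-\delta,1]$, and $h(0,1)\ge w(0)\ge\varepsilon$. Hence, on $F$, we have $\sqrt{\Xi_+}>2^{-8}D_-/\varepsilon$. By symmetry,
$$\Xi_+\Xi_-\ge c\,(D_+D_-)^2\varepsilon^{-4}\quad\text{on }F. \tag{16}$$

2° (*the case $D_+D_-<\varepsilon$*) We have $\mathbb P(\Gamma((0,\delta))>s)\le C\delta s^{-\gamma}$. Therefore $\mathbb P(D_+<\delta)\le C\varepsilon^\gamma\delta^{1+\gamma}$ for $\delta\le1$. For $0<s<1+\gamma$, this gives
$$\mathbb E\big[(D_+D_-)^{-s};\,D_+D_-<1\big]\le C\varepsilon^\gamma.$$
Thus $\mathbb P(D_+D_-<\varepsilon)\le C\varepsilon^{s+\gamma}$. The exponent can be taken arbitrarily close to $1+2\gamma\ge\varrho$.

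3° (*the case $D_+D_-\ge\varepsilon$*) Fix $\gamma/2<\vartheta<\gamma$. We have $\Xi_+=2\sum_I\Gamma(I')\Gamma(I'')$, where $I$ runs over the dyadic subintervals of $(0,1)$ and $I',I''$ are its halves. Hence
$$\mathbb E\,\Xi_+^\vartheta\le C\sum_n2^n2^{-2n\vartheta/\gamma}<\infty.$$
Splitting at $\delta$, write $\Xi_+=\Xi'+2\Gamma'\Gamma''+\Xi''$, where primes refer to $(0,\delta)$ and double primes to $[\delta,1)$. The event $D_+<\delta$ implies $\Gamma'>1$. Moreover,
$$\mathbb E(\Xi')^\vartheta=C\delta^{2\vartheta/\gamma}\le C\delta,\qquad\mathbb P(\Gamma'>1)\le\mathbb E\big[(\Gamma')^\vartheta;\Gamma'>1\big]\le C\delta.$$
By independence, $\mathbb E[\Xi_+^\vartheta;D_+<\delta]\le C\delta$. So for $0<\sigma<1\wedge2\vartheta$, the expectation $\mathbb E[\Xi_+^\vartheta D_+^{-\sigma}]$ is bounded uniformly in $\varepsilon$.

On $F\cap\{D_+D_-\ge\varepsilon\}$, (16) gives
$$(\Xi_+\Xi_-)^\vartheta(D_+D_-)^{-\sigma}\ge c\,\varepsilon^{-2\vartheta-\sigma}.$$
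By Markov's inequality this event has probability at most $C\varepsilon^{2\vartheta+\sigma}$. The exponent can be taken arbitrarily close to $2\gamma+(1\wedge2\gamma)=\varrho$. ∎

### 6.3 Completion of the proof of Theorem 5

1° (*annealed tail*) Put $k_1=\mathbb EY$ and $\xi=\langle\mu,V(t,\cdot)\rangle$. Then $\mathbb E\xi=k_1\|\mu\|t^{-\kappa}$ and $\mathbb E\xi^2\le\|\mu\|^2t^{-2\kappa}\mathbb EY^2$. Since $\xi-\xi^2/2\le1-e^{-\xi}\le\xi$, part (a) follows from (3).

By monotonicity in $t$ and Lemma 14, almost surely $V(t,x)\downarrow0$ for all $x$.

2° (*initial measures*) Apply (13), (14) and the Borel–Cantelli lemma to the integer shifts of $\Gamma$. Almost surely,
$$V(t_q,x)\le C(\Gamma)\log^\beta(2+|x|)\quad\text{for all }x.$$
By (15), for large $C$ the independent events $\Gamma((2n-1,2n+1))\le C(\log n)^{-\beta}$ occur infinitely often. So the upper limit in (b) is finite for $t=t_q$, and by (11) it is positive for $t=1$.

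This upper limit is shift invariant, hence non-random. By scaling it equals $k_2t^{-\kappa}$ for rational $t$, and by monotonicity for all $t$.

Dominated convergence in (3) now gives extinction under the logarithmic moment condition. For optimality, choose $x_n$ with $V(n,x_n)\ge2^nf(x_n)$, and put
$$\mu=\sum_n2^{-n}f(x_n)^{-1}\delta_{x_n}.$$
Then $\langle\mu,f\rangle<\infty$, while $\langle\mu,V(t,\cdot)\rangle=\infty$ for all $t$.

3° (*upper envelope*) By Lemma 14, $P_\mu^\Gamma(T>t)\sim\|\mu\|V(t,0)$ for compactly supported $\mu$. So it suffices to study $t^\kappa V(t,0)$.

By (13) and (14), $\mathbb P(Y>\lambda)\le Ce^{-c\lambda^{1/\beta}}$. The Borel–Cantelli lemma along $t=2^n$, together with monotonicity, shows that the upper limit in (c) is finite.

The process $r\mapsto\Gamma([-r,r])$ is a stable subordinator. By its law of the iterated logarithm [1, Section III.4],
$$\liminf_{r\uparrow\infty}r^{-1/\gamma}(\log\log r)^\beta\,\Gamma([-r,r])<\infty\quad\text{almost surely}.$$
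So the upper limit is positive by (11). It is invariant under $\Gamma\mapsto\Gamma_r$, hence non-random.

4° (*lower envelope*) Lemma 15 and the Borel–Cantelli lemma along $t=2^n$ show that the lower limit in (c) is at least $-1/\varrho$.

For the converse, fix $\varrho'>\varrho$. For large $n$ put $\varepsilon_n=n^{-1/\varrho'}$ and $d_n=1/\log(1/\varepsilon_n)$. Call an atom of $\Gamma_{2^n}$ *heavy* if its weight lies in $[\varepsilon_n^{-2},2\varepsilon_n^{-2})$. Define an event $F_n$ and a set $J$ as follows.

- If $\gamma\ge1/2$, then $F_n$ requires a heavy atom in $[-\varepsilon_n,\varepsilon_n]$, and $J$ consists of its site.
- If $\gamma<1/2$, then $F_n$ requires a heavy atom in each of $(-d_n,0)$ and $(0,d_n)$, and $J$ is the interval between them.

In both cases $\mathbb P(F_n)\ge c\,d_n^2\,\varepsilon_n^\varrho$, which is not summable. The $F_n$ concern disjoint ranges of weights of $\Gamma$, so they are independent. Hence infinitely many of them occur.

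On $F_n$, the function $\phi:=\varepsilon_n+\operatorname{dist}(\cdot,J)$ is a stationary supersolution for $\Gamma_{2^n}$. It satisfies $\phi(0)\le2\varepsilon_n$ and $\int_{-1}^1\log^+(1/\phi)\,dy\le4$. By (13), $Z(\Gamma_{2^n})\le C(\log n)^\beta$ for all large $n$. So (12) and Lemma 12 give, infinitely often,
$$4^{n\kappa}\,V(4^nt_q,0)\le C(\log n)^\beta\,n^{-1/\varrho'}.$$
Letting $\varrho'\downarrow\varrho$ finishes the proof. ∎

## References

[1] J. Bertoin. *Lévy Processes.* Cambridge University Press, 1996.

[2] D. A. Dawson and K. Fleischmann. Critical branching in a highly fluctuating random medium. *Probab. Theory Related Fields* 90 (1991), 241–274.

[3] D. A. Dawson and K. Fleischmann. A continuous super-Brownian motion in a super-Brownian medium. *J. Theoret. Probab.* 10 (1997), 213–276.

[4] D. A. Dawson, K. Fleischmann and C. Mueller. Finite time extinction of super-Brownian motions with catalysts. arXiv:math/9809115. Published as: Finite time extinction of superprocesses with catalysts. *Ann. Probab.* 28 (2000), 603–642.

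[5] D. A. Dawson, Y. Li and C. Mueller. The support of measure-valued branching processes in a random environment. *Ann. Probab.* 23 (1995), 1692–1718.

[6] J. Engländer and R. G. Pinsky. On the construction and support properties of measure-valued diffusions on $D\subseteq\mathbb R^d$ with spatially dependent branching. *Ann. Probab.* 27 (1999), 684–730.

[7] N. A. Izobov and V. A. Rabtsevich. The unimprovability of the I. T. Kiguradze–G. G. Kvinikadze condition for the existence of unbounded regular solutions of the Emden–Fowler equation. *Differ. Uravn.* 23 (1987), 1872–1881.

[8] Y.-X. Ren and Y.-J. Wang. Finite time extinction of super-Brownian motions with deterministic catalyst. Available at math.pku.edu.cn/teachers/renyx/Publication/15.

[9] A. Shishkov and L. Véron. Singular solutions of some nonlinear parabolic equations with spatially inhomogeneous absorption. arXiv:0708.0756.
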